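# A Short Proof That Logical Inductors Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrabrant, Benson-Tilsen, Critch, Soares, and Taylor proved that every deductive process admits a *logical inductor*: a computable sequence of prices on logical sentences that no polynomial-time trader can exploit. We give a short, self-contained proof of this theorem. Each day, our algorithm searches for prices that keep the weighted wealth of the solvent traders below 1. An averaging argument and Sperner's lemma show that the search succeeds, and the same inequality bounds the profit of every trader whose losses are bounded. The three subroutines of the original construction are not needed, and the proof contains no infinite sums.

## 1 Introduction

A mathematician who has checked a conjecture in a million cases will usually bet on the next case, with or without a proof. Can an algorithm quote odds on all mathematical statements, and revise them as theorems come in, without being systematically outwitted?

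Garrabrant et al. [1] showed that it can. They read a reasoner's credence in a sentence as the price of a share that pays one dollar if the sentence is true. They then ask that no efficient trader be able to make unbounded gains while risking only bounded losses. Their main theorem says that a computable reasoner can meet this demand, which in turn implies convergence, limit coherence, self-trust, and much else.

A natural way to prove the theorem is to choose prices that hold down a weighted sum of the traders' wealth. The trouble is that one trader's enormous loss can hide another's enormous gain. The original proof [2, Sec. 5] therefore rewrites every trader to obey every possible budget, merges the rewritten traders into one, and sets prices against the merged trader.

In this paper we leave the traders as they are. A trader that might lose too much is deleted from the sum on the same day it takes the risk. Deletion is discontinuous in that day's prices, so the original fixed point argument does not apply. However, Sperner's lemma places no continuity requirement on its labels, and a one-dollar margin in the definition of solvency absorbs the jump. The theorem then reduces to maintaining one inequality.

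Section 2 lists what a construction must accomplish.

Section 3 credits further sources.

Section 4 gives the definitions and states the theorem.

Section 5 contains the whole proof.

Section 6 compares the two constructions.

## 2 Desiderata for a Construction

The simplest earlier proof that we know of is the one in [2]. It has three tasks to perform, and it devotes a subroutine to each.

**Desideratum 1 (Computable Prices).** *Each day's prices should be found in finite time, even though that day's trades depend on them.* (See Sections 5.2 and 5.3.)

The subroutine `MarketMaker` obtains real prices from Brouwer's theorem and searches for a rational approximation, conceding a profit of at most $2^{-n}$ on day $n$.

**Desideratum 2 (Containment of Losses).** *The losses of one trader should not conceal unbounded gains by another.* (See Section 5.3.)

The subroutine `Budgeter` shuts down traders that have exhausted a budget. It multiplies the trades of the others by a continuous factor, designed so that the budget is never overdrawn.

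**Desideratum 3 (Coverage).** *Every efficient trader should be accounted for, whatever the bound on its losses.* (See Section 5.4.)

The subroutine `TradingFirm` sums over all traders and all budgets. One must show that this sum is a trader, that it can be calculated in finite time, and that it exploits the market whenever some efficient trader does.

## 3 Additional Related Work

We keep several ideas from Garrabrant et al. [2]: enumerating clocked traders with repetition, weighting them, monitoring their worst-case losses, and finding prices by exhaustive search. Weighted mixtures over all programs go back to Solomonoff [3].

Our use of Sperner's lemma [4] is adapted from Levin's construction of a neutral measure [5], as presented by Gács [6, Sec. 5]. There, a distribution is labelled by an outcome in its support at which a test is no larger than its mean. The same principle underlies the defensive forecasting of Vovk, Takemura, and Shafer [7], and Vovk [8] treats lower semicontinuous bets by this method. These results do not by themselves give logical inductors. Neutral measures on Cantor space are uncomputable, and the traders considered here may have arbitrarily negative wealth.

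Kosoy [9, App. A] carries logical induction over to measurable forecasters whose prices are probability distributions. She uses the Kakutani–Glicksberg–Fan theorem together with a version of `Budgeter`. Inductors whose prices are distributions also appear in a note of Garrabrant [10].

Our contribution is the inequality $(\ast_n)$ below and the proof that rational prices can maintain it while insolvent traders are simply deleted.

## 4 The Logical Induction Criterion

The definitions in this section are those of [1], with the details supplied in [2, Sec. 3]. Let $\mathcal S$ be the set of sentences of an effectively presented language closed under the Boolean connectives. A sentence is *prime* if it is not formed from other sentences by a Boolean connective.

**Definition 4.0.1 (Belief Sequence).** A **belief state** is a function $\mathbb P:\mathcal S\to\mathbb Q\cap[0,1]$ with finite support, written as a finite list. A **computable belief sequence** $\overline{\mathbb P}=(\mathbb P_1,\mathbb P_2,\dots)$ is a computable sequence of belief states.

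**Definition 4.0.2 (Deductive Process).** A **deductive process** $\overline D$ is a computable sequence of finite sets $D_n\subseteq\mathcal S$ with $D_n\subseteq D_{n+1}$.

**Definition 4.0.3 (World).** A (propositionally consistent) **world** is a map $W:\mathcal S\to\{0,1\}$ that respects the Boolean connectives. We write $\mathcal{PC}(D)$ for the set of worlds in which all sentences of $D$ are true.

**Definition 4.0.4 (Trader).** A **trading strategy for day $n$** is a finite list $T_n$ of pairs $(\phi_i,\xi_i)$. Each $\phi_i$ is a sentence. Each $\xi_i$ is an expression built from rational constants and symbols for prices on days $1,\dots,n$, using addition, multiplication, $\max$, and $x\mapsto 1/\max(1,x)$. The strategy buys $\xi_i$ shares of $\phi_i$ at the current price, so its payoff in the world $W$ is

$$
T_n(W):=\sum_i \xi_i(\mathbb P_1,\dots,\mathbb P_n)\,\bigl(W(\phi_i)-\mathbb P_n(\phi_i)\bigr). \tag{1}
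$$

A **trader** $\overline T$ is a sequence of strategies, one for each day. It is **efficiently computable** (e.c.) if $T_n$ can be written down in time polynomial in $n$.

We use only two facts about the expressions $\xi_i$. Their syntax is decidable, and each defines a continuous function of finitely many real prices, with a computable rational value when those prices are rational.

> **Definition 4.0.5 (The Logical Induction Criterion).** A trader $\overline T$ **exploits** $\overline{\mathbb P}$ relative to $\overline D$ if the set
> $$
> \Bigl\{\,\sum_{m\le n}T_m(W)\;:\;n\ge1,\ W\in\mathcal{PC}(D_n)\Bigr\} \tag{2}
> $$
> is bounded below but not above. The sequence $\overline{\mathbb P}$ satisfies the **logical induction criterion** relative to $\overline D$ if no e.c. trader exploits it.

We prove the main theorem of [1], with no additional hypotheses.

> **Theorem 4.0.6 (Garrabrant et al.).** Every deductive process $\overline D$ admits a computable belief sequence that satisfies the logical induction criterion relative to $\overline D$.

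## 5 Existence of Logical Inductors

The idea of the proof is as follows.

> Suppose today's prices are the probabilities given by some distribution on worlds. Then every trade has expected payoff zero. If we delete some traders whose wealth was positive yesterday, the expected total wealth can only fall, however we choose whom to delete. So each distribution keeps the total small in at least one world. Sperner's lemma finds a distribution that keeps it small in all worlds at once.

### 5.1 Notation

Enumerate all pairs $(M,j)$, where $M$ is a Turing machine and $j\ge1$. Each pair defines a trader: on day $n$, run $M$ on input $n$ for $jn^j$ steps, use the output if it is a strategy for day $n$, and otherwise use the empty strategy. This gives a uniformly computable list $\overline T^1,\overline T^2,\dots$ in which every e.c. trader occurs infinitely often.

Trader $k$ starts with $k$ dollars, so its **wealth** after day $n$ in the world $W$ is

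$$
V^k_n(W):=k+\sum_{m\le n}T^k_m(W).
$$

The **solvent** traders on day $n$ are those among the first $n$ that have never risked their last dollar:

$$
A_n:=\bigl\{k\le n\;:\;V^k_m(W)\ge1\text{ for all }1\le m\le n\text{ and all }W\in\mathcal{PC}(D_m)\bigr\}.
$$

Put $A_0=D_0=\varnothing$. Note that $A_n\subseteq A_{n-1}\cup\{n\}$.

Let $F_n$ be the finite set consisting of $D_n$ and all sentences traded by the strategies $T^k_m$ with $k,m\le n$. For such $k$ and $m$, both the value $V^k_m(W)$ and the condition $W\in\mathcal{PC}(D_m)$ depend only on the restriction of the world $W$ to $F_n$. There are finitely many such restrictions, and a truth table on the prime sentences occurring in $F_n$ lists them.

### 5.2 The algorithm

On day $n$ we choose the prices $\mathbb P_n$, together with a permanent weight $w_n$ for trader $n$.

> **Algorithm.** Search, in a fixed effective order, through all pairs consisting of a belief state $\mathbb P_n$ and a rational $w_n>0$. Keep the first pair for which
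> $$
> \sum_{k\in A_n}w_kV^k_n(W)<1\qquad\text{for all }W\in\mathcal{PC}(D_n). \tag{$\ast_n$}
> $$

Both $A_n$ and $V^k_n$ are evaluated at the candidate prices, and neither depends on the weights. By Section 5.1, testing a candidate takes finitely many comparisons of rational numbers. It remains to show that each search ends and that the resulting prices cannot be exploited.

### 5.3 Finding prices

We need one classical fact, whose usual proof we include. A *cell* of a triangulation is a simplex of top dimension.

**Lemma 5.3.1 (Sperner).** *Let $\Delta$ be the simplex of probability distributions on a finite nonempty set $\Omega$. Triangulate $\Delta$, and label each vertex $\mu$ of the triangulation by some $W\in\Omega$ with $\mu(W)>0$. Then some cell carries every label.*

*Proof.* We show by induction on $|\Omega|$ that the number of fully labelled cells is odd. This is clear if $|\Omega|=1$. Otherwise fix $W_0\in\Omega$, and call a facet of a cell a *door* if its set of labels is $\Omega\setminus\{W_0\}$. A fully labelled cell has one door, and any other cell has zero or two. An interior door lies in two cells, and a boundary door lies in one. So the number of fully labelled cells has the same parity as the number of boundary doors. By the labelling rule, the boundary doors are exactly the fully labelled cells of the face $\mu(W_0)=0$, and their number is odd by induction. ∎

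**Lemma 5.3.2 (Termination).** *If the choices made before day $n$ satisfy $(\ast_{n-1})$, then some pair $(\mathbb P_n,w_n)$ satisfies $(\ast_n)$.*

*Proof.* Let $\Omega$ be the finite set of restrictions to $F_n$ of worlds in $\mathcal{PC}(D_n)$. If $\Omega$ is empty, any pair will do. Otherwise, since $\mathcal{PC}(D_n)\subseteq\mathcal{PC}(D_{n-1})$, we have

$$
c:=\max_{W\in\Omega}\ \sum_{k\in A_{n-1}}w_kV^k_{n-1}(W)<1,
$$

and every term in these sums is positive.

A distribution $\mu$ on $\Omega$ defines prices $\mathbb P^\mu$ by $\mathbb P^\mu(\phi):=\mathbb E_{W\sim\mu}W(\phi)$ for $\phi\in F_n$, and $\mathbb P^\mu(\phi):=0$ otherwise. For $k\in A_{n-1}$, let $V^k(\mu,W)$ be the value of $V^k_n(W)$ when the prices on day $n$ are $\mathbb P^\mu$. This is a continuous function of $\mu$.

*Step 1: label each distribution.* Let

$$
B(\mu):=\{k\in A_{n-1}\;:\;V^k(\mu,W)\ge0\text{ for all }W\in\Omega\}.
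$$

The threshold here is $0$, one dollar below the threshold for solvency. By (1), each trade $T^k_n$ with $k\in A_{n-1}$ has $\mu$-expected payoff zero at the prices $\mathbb P^\mu$. Since $B(\mu)$ does not depend on $W$,

$$
\mathbb E_{W\sim\mu}\sum_{k\in B(\mu)}w_kV^k(\mu,W)
=\mathbb E_{W\sim\mu}\sum_{k\in B(\mu)}w_kV^k_{n-1}(W)\le c.
$$

We may therefore label $\mu$ by some $W$ with $\mu(W)>0$ and

$$
\sum_{k\in B(\mu)}w_kV^k(\mu,W)\le c. \tag{3}
$$

*Step 2: choose the prices.* Put $s:=\sum_{k<n}w_k$, and fix $\varepsilon\in(0,1]$ with $c+\varepsilon s<1$. Subdivide the simplex of distributions barycentrically until each of the finitely many functions $V^k(\cdot,W)$ varies by at most $\varepsilon$ on each cell. This is possible by uniform continuity, and all the vertices are rational.

By Sperner's lemma, some cell has a vertex $\mu_W$ labelled $W$ for every $W\in\Omega$. Let $\mu$ be any vertex of this cell, and set $\mathbb P_n:=\mathbb P^\mu$. This is a belief state, and it determines $A_n$.

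Let $A:=A_n\setminus\{n\}\subseteq A_{n-1}$. A trader in $A$ has wealth at least $1$ throughout $\Omega$ at the vertex $\mu$, so it has wealth at least $0$ throughout $\Omega$ at every vertex of the cell. Thus $A\subseteq B(\mu_W)$ for every $W\in\Omega$, and

$$
\sum_{k\in A}w_kV^k(\mu,W)
\;\le\;\varepsilon s+\sum_{k\in A}w_kV^k(\mu_W,W)
\;\le\;\varepsilon s+\sum_{k\in B(\mu_W)}w_kV^k(\mu_W,W)
\;\le\;\varepsilon s+c\;<\;1.
$$

The second inequality adds terms that are nonnegative by the definition of $B(\mu_W)$. The third is (3).

*Step 3: choose the weight.* The sum in $(\ast_n)$ has at most one further term, namely $w_nV^n_n(W)$. Since $\Omega$ is finite and the inequality above is strict, $(\ast_n)$ holds for every sufficiently small rational $w_n>0$. ∎

### 5.4 Inexploitability

*Proof of Theorem 4.0.6.* Condition $(\ast_0)$ holds because its sum is empty. By Lemma 5.3.2 and induction, every search ends. So the algorithm outputs a computable belief sequence that satisfies $(\ast_n)$ for all $n$.

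Let $\overline T$ be an e.c. trader for which the set (2) is bounded below, say by $-b$. Choose $k\ge b+1$ with $\overline T^k=\overline T$. Then $k\in A_n$ for every $n\ge k$. All terms in $(\ast_n)$ are positive, so

$$
\sum_{m\le n}T_m(W)\;<\;V^k_n(W)\;<\;\frac1{w_k}
\qquad\text{for all }n\ge k\text{ and }W\in\mathcal{PC}(D_n).
$$

The days $n<k$ contribute only finitely many values to (2). Hence (2) is bounded above, and $\overline T$ does not exploit $\overline{\mathbb P}$. ∎

## 6 Discussion

We have derived the existence of logical inductors from a single invariant. The table shows what becomes of each part of the original construction.

| Task | In [2] | Here |
|---|---|---|
| Computable prices | Brouwer's theorem, rational approximation, and summable daily errors | A rational vertex of a Sperner cell |
| Containment of losses | A transformation of traders, proved to respect budgets and preserve exploitation | Omission of insolvent traders from a sum |
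| Coverage | A doubly infinite mixture, its finite evaluation, and a dominance lemma | Trader $k$ starts with $k$ dollars and enters the sum on day $k$ with a small weight |

Because we never transform or merge traders, we never have to check that the result can be expressed in the trading language. The only nontrivial outside ingredient is Sperner's lemma, the counting statement from which Brouwer's theorem is commonly derived.

Polynomial time was used only to list the traders. The proof applies equally to any uniformly computable list of traders, once each is repeated infinitely often. The properties of logical inductors described in [1] follow from the criterion, so under their stated hypotheses they hold for the sequence constructed here.

The simplification does not make logical induction practical. Our algorithm still relies on truth tables and exhaustive search, and the weights $w_k$ may be extremely small, so the profit bounds $1/w_k$ give no useful rate of learning.
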